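\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sparse multivariable averages in $L^1$ by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in the full original range, of the $L^1$ pointwise ergodic theorem of LaVictoire, Parrish and Rosenblatt for sparse random subsets of $\Z^d$ and of virtually nilpotent groups. The proof follows Etemadi's proof of the strong law of large numbers: truncate the function at the number of terms, estimate a second moment, and use monotonicity. It needs no Calder\'on--Zygmund decomposition, no maximal inequality for the sparse averages, and no preliminary $L^2$ theorem. The same argument gives their theorem on sparse arithmetic sets in $\Z^d$, with no oscillation inequality.
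\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Sparse ergodic theorems for integrable functions}

Bourgain \cite{Bou} proved that ergodic averages along the squares, and along suitable random sets of integers, converge almost everywhere for functions in $L^2$. Integrable functions behave differently, since Buczolich and Mauldin \cite{BM} found that the averages along the squares can diverge in that case.

The early positive examples of density zero were the block sequences of Bellow and Losert \cite{BL}. Urban and Zienkiewicz \cite{UZ} later treated $\lfloor n^c\rfloor$, for $c$ close to $1$, by adapting a singular integral method of Fefferman \cite{Fef} and Christ \cite{Chr88}. LaVictoire \cite{LaV} applied that method to the random set containing $n$ with probability $n^{-\gamma}$, $\gamma<1/2$. Christ \cite{Chr11} obtained weak $(1,1)$ bounds for much sparser sets built from polynomial curves modulo primes. LaVictoire, Parrish and Rosenblatt \cite{LPR} carried both kinds of example to several variables; see also \cite{LaVgroups}.

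Their proof for random sets has two halves. One is a convergence theorem in $L^2$. The other is a weak $(1,1)$ maximal inequality, proved on the group by a Calder\'on--Zygmund decomposition and then transferred to the dynamical system. The Banach principle joins the two. The decomposition is also used in the subsequent work on $\Z$: the quantitative theorem of Krause and Sun \cite{KS}, the noncommutative theorem of Cadilhac, Le Merdy and Zadeh \cite{CLZ}, and the theorem of Burstein, Catani and Krause \cite{BCK} at the critical exponent $\gamma=1/2$. In this paper we prove convergence for a given $f\in L^1$ directly, one scale at a time.

\subsection{Ordinary averages over groups}

Throughout, $G$ is either $\Z^d$ with any norm $|\cdot|$, or an infinite, finitely generated, virtually nilpotent group with the word length $|\cdot|$ of a finite symmetric generating set. In both cases $|gh|\le|g|+|h|$, and the balls $B_R=\{g:|g|\le R\}$ satisfy
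\begin{equation}\label{growth}
\#B_R\sim\kappa R^d\qquad(R\to\infty)
\end{equation}
for some $\kappa>0$ and some integer $d\ge1$. For word lengths this is a theorem of Pansu \cite{Pan}.

An \emph{action} is a family of measure-preserving maps $T_g$ of a probability space $(X,m)$ with $T_gT_h=T_{gh}$ and $T_{\id}$ the identity. We write $f^*$ for the conditional expectation of $f$ on the invariant sets. A \emph{kernel} is a finitely supported function $\nu:G\to\R$. It acts on functions by
\[
\nu f(x)=\sum_{g\in G}\nu(g)f(T_gx).
\]
Let $A_R=\1_{B_R}/\#B_R$. The only result from ergodic theory that we need is the classical theorem of Wiener \cite{Wie} and Tempelman \cite{Tem} (see \cite[Section 6.4]{Kre}): for every action and every $f\in L^1(X)$,
\begin{equation}\label{ergodic}
A_Rf\to f^*\quad\text{a.e. as }R\to\infty.
\end{equation}

We write $U\lesssim V$ for $U\le CV$, and $U\asymp V$ when this holds in both directions. Constants may depend on the set along which we average, but not on the scale, the action or the function.

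\subsection{Results}

Call a sequence $(a_i)$ in $G$ \emph{good} if, for every action and every $f\in L^1(X)$,
\[
M_Nf(x):=\frac1N\sum_{i=1}^Nf(T_{a_i}x)\longrightarrow f^*(x)\quad\text{for a.e. }x.
\]
It is enough to check this for $f\ge0$. Convergence in $L^1$ then follows from Scheff\'e's lemma, because $\int M_Nf=\int f^*$.

The main result concerns random sets, and is proved in Sections \ref{sec:trunc} and \ref{sec:random}.

\begin{thm}\label{random}
Let $0\le\gamma<d/2$, and let $\tau_g\in(0,1]$ be a nonincreasing function of $|g|$ with $\tau_g\asymp(1+|g|)^{-\gamma}$. Let $\xi_g$, $g\in G$, be independent $\{0,1\}$-valued random variables with $\P(\xi_g=1)=\tau_g$. Then, with probability $1$, every enumeration $(a_i)$ of $S=\{g:\xi_g=1\}$ with $|a_i|$ nondecreasing is good.
\end{thm}

Taking $G=\Z^d$ and $\tau_n=2^{-\gamma j}$ for $2^j\le|n|<2^{j+1}$ gives Theorem 1.1 of \cite{LPR}. Taking $\tau_g=|g|^{-\gamma}$ on a virtually nilpotent group gives their Theorem 5.5. The finitely many points with $|g|<1$ do not affect the limit, and we give them probability $1$.

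The second result concerns arithmetic sets, and is proved in Section \ref{sec:arith}. Fix an integer $q\ge1$ and put $D=qd$. For a prime $p$, let $[n]_p\in\{0,\dots,p-1\}$ be the residue of $n$, and define a homomorphism $F_p:\Z^D\to\Z^d$ by
\[
F_p(n)_i=\sum_{l=1}^qp^{\,l-1}\,n_{(i-1)q+l},\qquad 1\le i\le d.
\]

\begin{thm}\label{arith}
Let $p_k$ be primes with $1<\inf_k p_{k+1}/p_k\le\sup_k p_{k+1}/p_k<\infty$, and let $v_k\in\Z^d$ satisfy $|v_k|\lesssim p_k^q$. Then the points
\[
a_{k,j}=v_k+F_{p_k}\big([j]_{p_k},[j^2]_{p_k},\dots,[j^D]_{p_k}\big),\qquad 0\le j<p_k,
\]
listed in lexicographic order of $(k,j)$, form a good sequence.
\end{thm}

This is Theorem 4.2 of \cite{LPR}. The case $q=1$, $v_k=(2^{k+1},0,\dots,0)$, $2^k<p_k<2^{k+1/2}$ is their Theorem 1.2. We do not discuss the block and product constructions of that paper.

Several ingredients are borrowed. The outline is that of Etemadi \cite{Ete}. Cutting $f$ at the cardinality of the averaging set comes from \cite{UZ}, and is used in \cite{LaV,Chr11,LPR}. The correlation estimate in Lemma \ref{corr}, with its coloring argument, is from \cite{LaV,LPR}. The use of Weil's bound together with a smooth cutoff is from \cite{Chr11}.

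The closest precedent for our criterion, Proposition \ref{trunc}, is also in \cite{Chr11}. There Christ derives a weak $(1,1)$ inequality from truncation alone, provided that a kernel with $r$ atoms is within $O(r^{-1/2})$ of a standard average in the $L^2$ operator norm. For random kernels the available bound is larger by a factor $\sqrt{\log r}$, so his theorem does not apply. Our new step is Lemma \ref{single}. It shows that the required estimate does hold, up to a summable error, once the square is capped at $1$. This replaces the Calder\'on--Zygmund argument.

\section{A Truncation Criterion}\label{sec:trunc}

In the following statement, $\mu_j$ is a sparse average and $\sigma_j$ is a dense average to which it is compared.

\begin{prop}\label{trunc}
Fix an action. Let $\mu_j,\sigma_j$ be nonnegative kernels, and let $r_j>0$ satisfy $\inf_j r_{j+1}/r_j>1$. Suppose that there are constants $C,c\ge0$ and a summable sequence $\epsilon_j\ge0$ such that
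\begin{enumerate}[(a)]
\item $\#\supp\mu_j\le Cr_j$;
\item for every bounded measurable $h\ge0$,
\[
\int\min\big(1,|(\mu_j-\sigma_j)h|^2\big)\,dm\le Cr_j^{-1}\|h\|_2^2+\epsilon_j\|h\|_1;
\]
\item $\sigma_jf\to cf^*$ a.e. for every $f\in L^1(X)$.
\end{enumerate}
Then $\mu_jf\to cf^*$ a.e. for every $f\in L^1(X)$.
\end{prop}

\begin{proof}
Let $f\ge0$, and put $h_j=f\1_{\{f\le r_j\}}$ and $b_j=f-h_j$. Comparison with geometric series gives $\sum_{r_j<t}r_j+\sum_{r_j\ge t}t^2/r_j\lesssim t$ for $t\ge0$. Setting $t=f(x)$ and integrating,
\begin{equation}\label{geometric}
\sum_jr_j\,m(f>r_j)+\sum_jr_j^{-1}\|h_j\|_2^2\lesssim\|f\|_1.
\end{equation}
We show that each of the three terms on the right of
\begin{equation}\label{split}
\mu_jf-\sigma_jf=\mu_jb_j+(\mu_j-\sigma_j)h_j-\sigma_jb_j
\end{equation}
tends to $0$ a.e.

By (a), $m(\mu_jb_j\ne0)\le Cr_j\,m(f>r_j)$, which is summable by \eqref{geometric}. So for a.e. $x$ the first term vanishes for all large $j$.

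By (b) and \eqref{geometric}, the series $\sum_j\min(1,|(\mu_j-\sigma_j)h_j|^2)$ has finite integral. It therefore converges a.e., and the second term tends to $0$ a.e.

Finally, $0\le b_j\le b_J$ for $j\ge J$, so (c) gives $\limsup_j\sigma_jb_j\le c\,b_J^*$ a.e. for each $J$. Since $\|b_J^*\|_1=\|b_J\|_1\to0$, the third term also tends to $0$ a.e.
\end{proof}

\section{Random Averages on $\Z^d$ and on Virtually Nilpotent Groups}\label{sec:random}

\subsection{An estimate at a single scale}

By \eqref{growth}, the doubling constant $K=\sup_{R\ge1}\#B_{2R}/\#B_R$ is finite.

\begin{lem}\label{single}
Let $\nu$ be a kernel supported in $B_R$, $R\ge1$, and let $\Delta=\max_{u\ne\id}|\sum_g\nu(g)\nu(ug)|$. Then for every action and every bounded measurable $h\ge0$,
\[
\int\min(1,|\nu h|^2)\,dm\le K\|\nu\|_{\ell^2}^2\|h\|_2^2+K(\Delta\,\#B_R)^{1/2}\|h\|_1.
\]
\end{lem}

\begin{proof}
As in Calder\'on \cite{Cal}, we look along one orbit. Fix $x$ and put $H(z)=h(T_zx)\1_{B_{2R}}(z)$. For $y\in B_R$ we have $\nu h(T_yx)=\sum_z\nu(zy^{-1})H(z)$. Extending the sum over $y$ to all of $G$ and expanding the square,
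\begin{align*}
\sum_{y\in B_R}|\nu h(T_yx)|^2&\le\sum_{z,w}H(z)H(w)\sum_{g}\nu(g)\nu(wz^{-1}g)\\
&\le\|\nu\|_{\ell^2}^2\sum_zH(z)^2+\Delta\Big(\sum_zH(z)\Big)^2.
\end{align*}
After division by $\#B_R$, this gives $A_R(|\nu h|^2)\le U+V^2$, where
\[
U=K\|\nu\|_{\ell^2}^2\,A_{2R}(h^2),\qquad V=K(\Delta\,\#B_R)^{1/2}A_{2R}h.
\]
Hence
\[
A_R\min(1,|\nu h|^2)\le\min\big(1,A_R(|\nu h|^2)\big)\le\min(1,U+V^2)\le U+V.
\]
Now integrate over $X$; both $A_R$ and $A_{2R}$ preserve integrals.
\end{proof}

\begin{remark}
The term $V^2$ need not have an integral controlled by $\|h\|_1$. Earlier proofs use the Calder\'on--Zygmund decomposition to arrange that the local averages in this term are bounded. Here the inequality $\min(1,V^2)\le V$ does that job.
\end{remark}

\subsection{Correlations of the random set}

Put $\eta_g=\xi_g-\tau_g$ and $\delta=d/2-\gamma>0$. Summing over dyadic shells with \eqref{growth} gives, for $R\ge1$,
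\begin{equation}\label{sums}
W_R:=\sum_{g\in B_R}\tau_g\asymp R^{d-\gamma},\qquad\sum_{g\in B_R}\tau_g^2\lesssim R^{2\delta}.
\end{equation}

\begin{lem}\label{corr}
With probability $1$, as $R\to\infty$ through the integers,
\[
\#(S\cap B_R)\sim W_R\qquad\text{and}\qquad\max_{u\ne\id}\Big|\sum_{g:\ g,\,ug\in B_R}\eta_g\eta_{ug}\Big|=O(R^{3\delta/2}).
\]
\end{lem}

\begin{proof}
Suppose that finitely many $Y_i$ are independent, with $\E Y_i=0$, $|Y_i|\le1$ and $\sum\E Y_i^2\le s^2$, where $s\ge1$. Since $\exp y\le1+y+y^2$ for $|y|\le1$, we have $\E\exp(\pm s^{-1}\sum Y_i)\le\exp(1)$. By Markov's inequality,
\begin{equation}\label{tail}
\P\Big(\Big|\sum Y_i\Big|>sR^{\delta/2}\Big)\le2\exp(1-R^{\delta/2}).
\end{equation}

Apply this first to the variables $\eta_g$, $g\in B_R$, with $s\asymp W_R^{1/2}$. Their sum is $\#(S\cap B_R)-W_R$, and $sR^{\delta/2}=o(W_R)$ because $\delta<d-\gamma$.

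Next fix $u\ne\id$, and let $Y_g=\eta_g\eta_{ug}$ whenever $g,ug\in B_R$. There are no such terms unless $u\in B_{2R}$. These variables have mean zero, and
$\sum\E Y_g^2\le\sum\tau_g\tau_{ug}\lesssim R^{2\delta}$
by Cauchy--Schwarz and \eqref{sums}. Each $Y_g$ shares a factor with at most two others, namely $Y_{ug}$ and $Y_{u^{-1}g}$. A greedy coloring thus splits them into three classes, each consisting of independent variables. Apply \eqref{tail} to each class, with $s\asymp R^\delta$.

For each $R$ we have used \eqref{tail} only $O(R^d)$ times, so the failure probabilities are summable in $R$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{random}}

Fix an outcome for which Lemma \ref{corr} holds; the rest of the argument is deterministic. Fix also an action and $0\le f\in L^1(X)$. For integers $R\ge1$ define
\[
\mu_R(g)=W_R^{-1}\xi_g\1_{B_R}(g),\qquad\sigma_R(g)=W_R^{-1}\tau_g\1_{B_R}(g).
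\]
Let $\rho>1$. We apply Proposition \ref{trunc} along the radii $R_j=\lceil\rho^j\rceil$, with $r_j=\rho^{(d-\gamma)j}\asymp W_{R_j}$. Condition (a) is immediate from Lemma \ref{corr}.

For (b), take $\nu=\mu_R-\sigma_R$ in Lemma \ref{single}. Since $\eta_g^2\le\xi_g+\tau_g$ and $W_R^2\asymp R^{d+2\delta}$, Lemma \ref{corr} gives
\[
\|\nu\|_{\ell^2}^2\lesssim W_R^{-1},\qquad\Delta\,\#B_R\lesssim W_R^{-2}R^{3\delta/2}R^d\lesssim R^{-\delta/2}.
\]
So (b) holds with $\epsilon_j\asymp\rho^{-\delta j/4}$.

For (c), write $\sigma_R=W_R^{-1}\int_0^1\1_{\{g\in B_R:\,\tau_g>s\}}\,ds$. Each set appearing here is empty or a ball, so $\sigma_R$ is a convex combination of ball averages. The balls inside any fixed $B_t$ receive total weight at most $\#B_t/W_R$, which tends to $0$. Thus \eqref{ergodic} gives (c) with $c=1$.

We conclude that $\mu_{R_j}f\to f^*$ a.e. Put $N_j=\#(S\cap B_{R_j})\sim W_{R_j}$. The first $N_j$ terms of the enumeration are the points of $S\cap B_{R_j}$, so $M_{N_j}f\to f^*$ a.e. For $N_j\le N\le N_{j+1}$, positivity gives
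\[
\frac{N_j}{N_{j+1}}M_{N_j}f\le M_Nf\le\frac{N_{j+1}}{N_j}M_{N_{j+1}}f.
\]
The mean $W_R/\#B_R$ of $\tau$ over $B_R$ is nonincreasing in $R$, so $\limsup N_{j+1}/N_j\le\rho^d$ by \eqref{growth}. Therefore
\[
\rho^{-d}f^*\le\liminf_NM_Nf\le\limsup_NM_Nf\le\rho^df^*\quad\text{a.e.}
\]
Letting $\rho\downarrow1$ along a sequence proves the theorem. \qed

\begin{remark}
The weak $(1,1)$ inequality is a by-product. In the setting of Proposition \ref{trunc}, discard the nonpositive last term of \eqref{split}. The estimates for the other two terms give, for $f\ge0$,
\[
m\big(\sup_j\mu_jf>2\big)\le m\big(\sup_j\sigma_jf>1\big)+O(\|f\|_1).
\]
Neither these estimates nor Lemma \ref{single} require $m$ to be finite. Let $\Z^d$ act on itself, take $\rho=2$, rescale $f$, and bound $\sup_j\sigma_{R_j}f$ by the Hardy--Littlewood maximal function. This recovers Theorem 3.2 of \cite{LPR}.
\end{remark}

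\begin{question}
Does condition (b) hold almost surely for the random kernels when $d/2\le\gamma<d$? This would extend Theorem \ref{random} to that range, since the remaining steps need only $\gamma<d$. Our argument does not reach the case $d=1$, $\gamma=1/2$, which is settled in \cite{BCK} by a finer estimate for convolutions with small sets.
\end{question}

\section{Arithmetic Averages on $\Z^d$}\label{sec:arith}

Write $e(t)=\exp(2\pi it)$. We use Weil's bound \cite{Wei}, \cite[Theorem 5.38]{LN}: if $p>D$ is prime and $\zeta\in\Z^D$ is nonzero modulo $p$, then
\begin{equation}\label{weil}
w_p(\zeta):=\frac1p\sum_{j=0}^{p-1}e\Big(\frac{\zeta_1j+\dots+\zeta_Dj^D}{p}\Big)\quad\text{satisfies}\quad|w_p(\zeta)|\le(D-1)p^{-1/2}.
\end{equation}
Deleting finitely many terms of the sequence, we may assume that $p_k>D$ for all $k$.

\subsection{Smoothly weighted averages}

Let $\Lambda_p=\{n\in\Z^D:n_i\equiv n_1^i\pmod p\text{ for }1\le i\le D\}$. For $0\le\phi\in C_c^\infty(\R^D)$ and $p=p_k$, define kernels on $\Z^d$ by
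\[
\mu_k^\phi=\frac1p\sum_{n\in\Lambda_p}\phi(n/p)\,\1_{\{v_k+F_p(n)\}},\qquad
\sigma_k^\phi=\frac1{p^D}\sum_{n\in\Z^D}\phi(n/p)\,\1_{\{v_k+F_p(n)\}}.
\]

\begin{lem}\label{smooth}
For every action and every $f\in L^1(X)$, we have $\mu_k^\phi f\to(\int\phi)f^*$ a.e.
\end{lem}

\begin{proof}
We check the hypotheses of Proposition \ref{trunc} with $r_k=p_k$, $\epsilon_k=0$ and $c=\int\phi$. Constants may depend on $\phi$. The lattice points where $\phi(n/p)\ne0$ lie in $O(1)$ translates of the cube $\{0,\dots,p-1\}^D$. Each translate contains $p$ points of $\Lambda_p$, which gives (a).

For (b), Fourier inversion modulo $p$ gives
\[
\lambda(n):=p^{-1}\1_{\Lambda_p}(n)-p^{-D}=p^{-D}\sum_{\zeta\in\{0,\dots,p-1\}^D\setminus\{0\}}w_p(\zeta)\,e(-\zeta\cdot n/p).
\]
Let $\hat\phi(y)=\int\phi(x)e(-x\cdot y)\,dx$. By Poisson summation and \eqref{weil}, uniformly in $\theta\in\R^D$,
\begin{align*}
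\Big|\sum_{n\in\Z^D}\lambda(n)\phi(n/p)e(-n\cdot\theta)\Big|
&=\Big|\sum_{\zeta\ne0}w_p(\zeta)\sum_{l\in\Z^D}\hat\phi(pl+\zeta+p\theta)\Big|\\
&\le Dp^{-1/2}\sum_{l\in\Z^D}|\hat\phi(l+p\theta)|\lesssim p^{-1/2}.
\end{align*}
The spectral theorem for the $\Z^D$-action $n\mapsto T_{F_p(n)}$ now gives $\|(\mu_k^\phi-\sigma_k^\phi)h\|_2\lesssim p^{-1/2}\|h\|_2$. This implies (b).

Condition (c) is a routine consequence of \eqref{ergodic}. The total mass of $\sigma_k^\phi$ is a Riemann sum tending to $c$. Each standard basis vector $\mathbf e_i$ of $\Z^d$ is the image under $F_p$ of a standard basis vector of $\Z^D$, so translation by $\mathbf e_i$ changes $\sigma_k^\phi$ by $O(1/p)$ in $\ell^1$. Hence (c) holds for invariant functions and for the functions $u-u\circ T_{\mathbf e_i}$ with $u$ bounded. These span a dense subspace of $L^1(X)$, since an $L^2$ function orthogonal to all those of the second kind is invariant.

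Moreover, $F_p$ is injective on each translate of the cube above. Thus $\sigma_k^\phi\lesssim p^{-D}$, and $\sigma_k^\phi$ is supported in a ball $B_{R_k}$ with $R_k\asymp p^q$. Since $D=qd$, it follows that $\sigma_k^\phi\lesssim A_{R_k}$. For $f\in L^1(X)$ and $f_0$ in the dense subspace, \eqref{ergodic} therefore gives
\[
\limsup_k|\sigma_k^\phi f-cf^*|\lesssim|f-f_0|^*\quad\text{a.e.}
\]
The right side has integral $\|f-f_0\|_1$, which can be made arbitrarily small. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{arith}}

Let $0\le f\in L^1(X)$. For $0\le t\le1$, the points of $\Lambda_p$ with $n/p$ in the box $Q_t=[0,t)\times[0,1)^{D-1}$ are exactly $([j]_p,\dots,[j^D]_p)$ with $0\le j<tp$. Squeeze $\1_{Q_t}$ between nonnegative functions in $C_c^\infty(\R^D)$ whose integrals tend to $t$. Lemma \ref{smooth} shows that for a.e. $x$ and all rational $t\in[0,1]$,
\[
\frac1{p_k}\sum_{0\le j<tp_k}f(T_{a_{k,j}}x)\longrightarrow tf^*(x).
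\]
The left side is nondecreasing in $t$ and the limit is continuous in $t$, so the convergence is uniform on $[0,1]$. Thus, for a.e. $x$,
\[
E_k(x):=\max_{0\le J\le p_k}\Big|\sum_{0\le j<J}\big(f(T_{a_{k,j}}x)-f^*(x)\big)\Big|=o(p_k).
\]
If the $N$th term of the sequence lies in the $L$th block, then $\sum_{k\le L}p_k\lesssim N$, because $p_L\lesssim p_{L-1}$. Hence
\[
|M_Nf(x)-f^*(x)|\le\frac1N\sum_{k\le L}E_k(x)\longrightarrow0,
\]
which proves the theorem. \qed

\end{document}
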